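\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}

\title{A Short Proof of the Complete Integrability\\ of Systems Associated with Classical Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Oshima's theorem, which provides explicit commuting integrals for eight series of quantum systems of type $B_n$. For the elliptic series we write the generating function of his coefficients as a product. Its poles can be read off from this form, and the commutativity then follows from Liouville's theorem without computing any commutator of the integrals. The seven other series are limits of the same product. We also obtain the systems of types $A_{n-1}$ and $D_n$, the special systems of type $B_2$ and the classical limits.
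\end{abstract}

\noindent\emph{Key words:} completely integrable systems; Inozemtsev model; Calogero--Moser systems; Toda lattices.\\
\emph{Mathematics Subject Classification:} 81R12; 70H06.

\section{Introduction}

Consider a Schr\"odinger operator
\begin{equation}\label{eq:P}
 P=-\frac12\sum_{j=1}^n\partial_j^2
 +\sum_{1\le i<j\le n}\bigl(u^-_{ij}(x_i-x_j)+u^+_{ij}(x_i+x_j)\bigr)+\sum_{k=1}^n v_k(x_k),
 \qquad \partial_j=\frac{\partial}{\partial x_j}.
\end{equation}
Its \emph{complete integrability} means that $P$ is a polynomial in $n$ algebraically independent commuting differential operators $P_1,\dots,P_n$, called its \emph{integrals}. The main result of Oshima~\cite{O07} gives explicit integrals with principal symbols
\begin{equation}\label{eq:symbol}
 \sigma(P_k)=\sum_{j_1<\dots<j_k}\xi_{j_1}^2\cdots\xi_{j_k}^2\qquad(1\le k\le n)
\end{equation}
for eight series of potentials, each with five arbitrary coupling constants. They are Inozemtsev's elliptic potential~\cite{I1}, four trigonometric or rational potentials, and three Toda potentials with boundary terms. The purpose of this note is a short proof of that result, stated below as Theorem~\ref{thm:B}.

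The proof in \cite{O07} takes limits of the elliptic integrals, which were introduced in \cite{OOS}. Their commutativity is quoted from \cite{O98} for types $B_n$ and $D_n$ and from \cite{OS} for type $A_{n-1}$, where it rests on a computation of commutators by means of the addition formula for $\wp$. The limits of the potentials go back to \cite{vD,I2,Ru}, and Toda lattices with boundary terms are also treated by the $R$-matrix method in \cite{KJC}. Elliptic integrals are constructed from Dunkl operators in \cite{Ch,EFMV}. Those constructions apply to all root systems, but they do not give the closed formulas of \cite{O07}. More recently, \cite{GR} gives a determinant form of the integrals of type $A_{n-1}$, and \cite{V} gives Dunkl operators for the system with a Morse potential.

Our proof has two ingredients. The first is that Oshima's sums over Weyl groups and set partitions are the coefficients of the product
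\begin{equation}\label{eq:intro}
 e^{CS(1)}\prod_{\ell=0}^3\bigl(1-2A\,S(\wp(x+\omega_\ell))\bigr)^{C_\ell/A},
\end{equation}
where $S$ is a sum over paths in $\{1,\dots,n\}$. The second is that commutativity depends only on the symmetry of these coefficients and on their leading poles. The condition at $x_i=x_j$ is stable under sums and products, so it need only be checked for $S$ itself. The condition at $x_i=\omega_\ell$ concerns a single factor of \eqref{eq:intro}. We need neither the addition formula nor Dunkl operators, and types $A_{n-1}$, $B_n$ and $D_n$ are covered by one argument.

The closest earlier idea is the description of the elliptic integrals in \cite[\S6]{EFMV} as global sections of a sheaf of Cherednik algebras. The algebra $\A_c$ of Lemma~\ref{lem:local} is a local spherical Cherednik algebra of rank one, although we use nothing from that theory. Deducing commutativity from periodicity and symmetry is due to \cite{OS}. Liouville's theorem is applied to symbols in \cite{CEO}, and self-adjointness is used in a similar way in \cite{Ra}. We have not found the product \eqref{eq:intro}, or the proof based on it, in the literature.

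Section~\ref{sec:pre} contains the commutativity criterion and Section~\ref{sec:A} applies it to type $A_{n-1}$. The main theorem is proved in Section~\ref{sec:B}. Sections~\ref{sec:B2}--\ref{sec:cl} deduce the remaining integrability statements of \cite{O07}. The classification problem of \cite[\S9]{O07} is a separate question and is not considered here.

\section{Notation and preliminary results}\label{sec:pre}

Put $N=\{1,\dots,n\}$. We abbreviate $J\cup\{1\}$ to $J1$ and $J\cup\{1,2\}$ to $J12$. We regard $u^\pm_{ij}$ as functions of $x$ and put
\[
 w^\pm_{ij}=w^\pm_{ji}=u^-_{ij}\pm u^+_{ij}\qquad(i<j).
\]
For $J\subset N$ let
\begin{equation}\label{eq:Delta}
 \Delta_J=\sum_\pi\ \prod_{\{i,j\}\in\pi}w^-_{ij}\prod_{\{k\}\in\pi}\partial_k,\qquad \Delta_\varnothing=1,
\end{equation}
where $\pi$ runs over the partitions of $J$ into pairs and singletons. The factors in each term commute. Let $*$ be the anti-automorphism of the ring of meromorphic differential operators on $\C^n$ with $\partial_j^*=\partial_j$ and $f(x)^*=f(-x)$.

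Let $\Gamma=2\omega_1\mathbb Z+2\omega_2\mathbb Z$ be a lattice, $\omega_0=0$ and $\omega_3=-\omega_1-\omega_2$. By $\wp$ we mean the Weierstrass function of $\Gamma$ \emph{plus an arbitrary constant}. It is even, $\Gamma$-periodic and holomorphic outside $\Gamma$, and $\wp(z)-z^{-2}$ is holomorphic at $0$. Nothing else about $\wp$ is used in the elliptic case.

For limits we mostly take $\omega_1=\pi\sqrt{-1}/2$, $\omega_2=\omega>0$ and the normalization
\[
 \wp_0(z)=\sum_{k\in\mathbb Z}\sinh^{-2}(z+2k\omega).
\]
Put $p=e^{-2\omega}$ and fix $0<r<2$. Since $\sinh^{-2}z=4e^{-2z}+8e^{-4z}+O(e^{-6z})$ as $\operatorname{Re}z\to+\infty$, we have for $\omega\to\infty$, locally uniformly in $z$,
\begin{equation}\label{eq:exp}
\begin{aligned}
 \wp_0(z)&=\sinh^{-2}z+O(p^2),\\
 \wp_0(z+r\omega)&=4p^re^{-2z}+8p^{2r}e^{-4z}+4p^{2-r}e^{2z}+8p^{4-2r}e^{4z}+O\bigl(p^{3\min(r,2-r)}\bigr).
\end{aligned}
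\end{equation}
Commutativity is preserved by translations of $x$. It is also preserved when the coefficients converge locally uniformly on a nonempty open set, because their derivatives then converge too.

Let $(t,y)=(t,y_2,\dots,y_n)$ be affine coordinates, and consider germs at a point of $\{t=0\}$. A \emph{$y$-operator} is a differential operator which does not contain $\partial_t$ and whose coefficients are holomorphic in $(t,y)$. Let $\B$ be the algebra of $y$-operators that are even in $t$. For $c\in\C$ let $\A_c$ be the algebra generated by $\B$,
\[
 \vartheta=t\partial_t\qquad\text{and}\qquad H=\partial_t^2-ct^{-2}.
\]

\begin{lemma}\label{lem:local}
{\rm i)} Every element of $\A_c$ has a holomorphic principal symbol.

{\rm ii)} Let $a,b,d$ be $y$-operators. Suppose that $Q=a\partial_t^2+b\partial_t+t^{-2}d$ is invariant under $t\mapsto-t$ and that $d=-ca$ on $t=0$. Then $Q\in\A_c$.
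\end{lemma}

\begin{proof}
i) Let $b\in\B$, and let $b'$ be obtained by differentiating its coefficients in $t$. Then $tb'$, $b'/t$ and $b''$ lie in $\B$, and
\[
 \vartheta b=b\vartheta+tb',\quad Hb=bH+2(b'/t)\vartheta+b'',\quad
 \vartheta^2=t^2H+\vartheta+c,\quad H\vartheta=\vartheta H+2H.
\]
Hence every element of $\A_c$ is a finite sum $\sum_k(a_kH^k+b_k\vartheta H^k)$ with $a_k,b_k\in\B$. If $\tau$ denotes the symbol of $\partial_t$, the nonzero terms have principal symbols $\sigma(a_k)\tau^{2k}$ and $\sigma(b_k)t\tau^{2k+1}$. These are holomorphic, and they cannot cancel because their degrees in $\tau$ are distinct.

ii) By invariance, $a$ and $d$ are even in $t$ and $b$ is odd. So $a$, $b/t$ and $(d+ca)/t^2$ lie in $\B$, and $Q=aH+(b/t)\vartheta+(d+ca)/t^2$.
\end{proof}

\begin{proposition}\label{prop:comm}
Let a locally finite family of affine hyperplanes of $\C^n$, called mirrors, be given. Let $Q$ and $Q'$ be $\Gamma^n$-periodic meromorphic differential operators, holomorphic outside the mirrors, with $Q^*=Q$ and $Q'^*=Q'$. Suppose that at each point lying on exactly one mirror, $Q$ and $Q'$ belong to a common algebra $\A_c$. Then $[Q,Q']=0$.
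\end{proposition}

\begin{proof}
Suppose $D=[Q,Q']\ne0$. By Lemma~\ref{lem:local}~i), the coefficients of $\sigma(D)$ are holomorphic outside a set of codimension two. So they are entire by Hartogs' theorem, and being periodic, they are constant. Therefore $\sigma(D^*)=\sigma(D)$. But $D^*=[Q',Q]=-D$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:Delta}
Let $u^-_{ij}=A\wp(x_i-x_j)$, and let either $u^+_{ij}=A\wp(x_i+x_j)$ for all $i<j$ or $u^+_{ij}=0$ for all $i<j$. Consider a point with $x_1=x_2$ at which all these functions except $u^-_{12}$ are holomorphic, and put
\begin{equation}\label{eq:coord}
 t=x_1-x_2,\qquad y=(x_1+x_2,x_3,\dots,x_n).
\end{equation}
Then $\Delta_J$, $\Delta_{J1}+\Delta_{J2}$ and $\Delta_{J12}$ belong to $\A_A$ for every $J\subset\{3,\dots,n\}$.
\end{lemma}

\begin{proof}
We have $\partial_1=\partial_{y_2}+\partial_t$ and $\partial_2=\partial_{y_2}-\partial_t$. All three operators are invariant under the exchange of $x_1$ and $x_2$, which is $t\mapsto-t$. The first two are holomorphic and of order at most one in $\partial_t$. The third is $\Delta_J(\partial_1\partial_2+w^-_{12})$ plus such an operator, so it has $a=-\Delta_J$ and $d|_{t=0}=A\Delta_J$. In each case Lemma~\ref{lem:local}~ii) applies.
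\end{proof}

\section{Type $A_{n-1}$ ($n\ge3$)}\label{sec:A}

Here $u^+_{ij}=v_k=0$, and $u^-_{ij}$ is one of the following, with $A\in\C$:
\begin{alignat*}{2}
 &\text{(Ellip-$A_{n-1}$)}&\qquad& A\wp(x_i-x_j),\\
 &\text{(Trig-$A_{n-1}$)}&& A\sinh^{-2}(x_i-x_j),\\
 &\text{(Rat-$A_{n-1}$)}&& A(x_i-x_j)^{-2},\\
 &\text{(Toda-$A_{n-1}^{(1)}$)}&& A\delta_{j-i,1}e^{-2(x_i-x_j)}+A\delta_{j-i,n-1}e^{2(x_i-x_j)},\\
 &\text{(Toda-$A_{n-1}$)}&& A\delta_{j-i,1}e^{-2(x_i-x_j)}.
\end{alignat*}

\begin{theorem}[Type $A_{n-1}$, \cite{OS,Ru,O07}]\label{thm:A}
In each case the operators $P_k=\sum_{\#J=k}\Delta_J$ $(1\le k\le n)$ commute, and $P=P_2-\frac12P_1^2$.
\end{theorem}

\begin{proof}
The formula for $P$ is immediate. For (Ellip-$A_{n-1}$) the $P_k$ are periodic, symmetric and fixed by $*$, and the mirrors are $x_i-x_j\in\Gamma$. By symmetry and periodicity it suffices to look at $x_1=x_2$, where $P_k\in\A_A$ by Lemma~\ref{lem:Delta}. So Proposition~\ref{prop:comm} applies.

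Letting one or both periods tend to infinity gives (Trig-$A_{n-1}$) and (Rat-$A_{n-1}$). Next replace $x_k$ by $x_k-2k\omega/m$ and $A$ by $\frac14p^{-2/m}A$, and let $\omega\to\infty$. By \eqref{eq:exp} the limit is (Toda-$A^{(1)}_{n-1}$) for $m=n$ and (Toda-$A_{n-1}$) for $m=n+1$.
\end{proof}

\section{Type $B_n$ ($n\ge2$)}\label{sec:B}

\subsection{Integrable potentials and their integrals}

\begin{definition}\label{def:pot}
Let $A,C_0,\dots,C_3\in\C$. In the first five series $v_k=v(x_k)$ for all $k$.
\begin{alignat*}{2}
 &\text{(Ellip-$B_n$)}&\quad& u^\pm_{ij}=A\wp(x_i\pm x_j),\qquad v=\textstyle\sum_{\ell=0}^3C_\ell\,\wp(x+\omega_\ell);\\[.5ex]
 &\text{(Trig-$B_n$)}&& u^\pm_{ij}=A\sinh^{-2}(x_i\pm x_j),\\
 &&& v=C_0\sinh^{-2}x+C_1\cosh^{-2}x+C_2\sinh^2x+\tfrac14C_3\sinh^22x;\\[.5ex]
 &\text{(Rat-$B_n$)}&& u^\pm_{ij}=A(x_i\pm x_j)^{-2},\qquad v=C_0x^{-2}+C_1x^2+C_2x^4+C_3x^6;\\[.5ex]
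 &\text{(Trig-$A_{n-1}$-bry)}&& u^-_{ij}=A\sinh^{-2}(x_i-x_j),\qquad u^+_{ij}=0,\\
 &&& v=C_0e^{-2x}+C_1e^{-4x}+C_2e^{2x}+C_3e^{4x};\\[.5ex]
 &\text{(Rat-$A_{n-1}$-bry)}&& u^-_{ij}=A(x_i-x_j)^{-2},\qquad u^+_{ij}=0,\\
 &&& v=C_0x+C_1x^2+C_2x^3+C_3x^4.
\end{alignat*}
In the three Toda series $u^-_{i,i+1}=Ae^{-2(x_i-x_{i+1})}$, and the only other terms are these:
\begin{alignat*}{2}
 &\text{(Toda-$D_n^{(1)}$-bry)}&\quad& u^+_{12}=Ae^{2(x_1+x_2)},\qquad u^+_{n-1,n}=Ae^{-2(x_{n-1}+x_n)},\\
 &&& v_1=C_0\sinh^{-2}x_1+C_1\sinh^{-2}2x_1,\quad v_n=C_2\sinh^{-2}x_n+C_3\sinh^{-2}2x_n;\\[.5ex]
 &\text{(Toda-$B_n^{(1)}$-bry)}&& u^+_{n-1,n}=Ae^{-2(x_{n-1}+x_n)},\\
 &&& v_1=C_0e^{2x_1}+C_1e^{4x_1},\quad v_n=C_2\sinh^{-2}x_n+C_3\sinh^{-2}2x_n;\\[.5ex]
 &\text{(Toda-$C_n^{(1)}$)}&& v_1=C_0e^{2x_1}+C_1e^{4x_1},\quad v_n=C_2e^{-2x_n}+C_3e^{-4x_n}.
\end{alignat*}
For $n=2$, (Toda-$D_2^{(1)}$-bry) is understood to have $u^\pm_{12}=2A\cosh2(x_1\pm x_2)$.
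\end{definition}

Let $\theta_1,\dots,\theta_n$ be commuting variables with $\theta_i^2=0$, and put $\theta_I=\prod_{i\in I}\theta_i$. The sums $F=\sum_{I\subset N}F_I\theta_I$, with $F_I$ a meromorphic function of $(x_i)_{i\in I}$, form a commutative algebra. Power series in an element without constant term are finite sums. To $F$ we attach the differential operator
\[
 \langle F\rangle=\sum_{I\subset N}F_I\,\Delta_{N\setminus I}^2 .
\]
A \emph{path} is a nonempty sequence of distinct elements of $N$. We sum over the paths starting at $i$:
\[
 s_i=\sum_{(i=i_1,i_2,\dots,i_k)}(-1)^{k-1}w^+_{i_1i_2}\cdots w^+_{i_{k-1}i_k}\,\theta_{i_1}\cdots\theta_{i_k}.
\]
Then
\begin{equation}\label{eq:rec}
 s_i=\theta_i\Bigl(1-\sum_{j\ne i}w^+_{ij}s_j\Bigr),\qquad s_i^2=0.
\end{equation}
For a function $\phi$ of one variable put
\begin{gather}
 S(\phi)=\sum_{i=1}^n\phi(x_i)s_i,\qquad U=S(1),\notag\\
 G(\phi)=\frac1A\log\bigl(1-2AS(\phi)\bigr)=-\sum_{\nu=1}^n\frac{2^\nu A^{\nu-1}}{\nu}S(\phi)^\nu .\label{eq:G}
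\end{gather}
The last expression also defines $G$ for $A=0$.

\begin{theorem}[Type $B_n$, \cite{O98,O07}]\label{thm:B}
For each potential of Definition~{\rm\ref{def:pot}}, the operators
\begin{equation}\label{eq:Pk}
 P_k=\frac1{(n-k)!}\bigl\langle U^{n-k}e^T\bigr\rangle\qquad(1\le k\le n)
\end{equation}
commute, have the principal symbols \eqref{eq:symbol}, and satisfy $P_1=-2P$. Here $T$ is given by
\begin{alignat*}{2}
 &\text{\rm(Ellip-$B_n$)}&\quad& \textstyle\sum_{\ell=0}^3C_\ell\,G\bigl(\wp(x+\omega_\ell)\bigr),\\[.5ex]
 &\text{\rm(Trig-$B_n$)}&& C_0G(\sinh^{-2}x)-C_1G(-\cosh^{-2}x)-2S\bigl(C_2\sinh^2x+\tfrac14C_3\sinh^22x\bigr)\\
 &&&\quad-4AC_3S(\sinh^2x)S(\cosh^2x),\\[.5ex]
 &\text{\rm(Rat-$B_n$)}&& C_0G(x^{-2})-2S(C_1x^2+C_2x^4+C_3x^6)-4AC_2US(x^2)\\
 &&&\quad-AC_3\bigl(6S(x^2)^2+4US(x^4)+8AU^2S(x^2)\bigr),\\[.5ex]
 &\text{\rm(Trig-$A_{n-1}$-bry)}&& -2S(v)-4AC_1S(e^{-2x})^2-4AC_3S(e^{2x})^2,\\[.5ex]
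 &\text{\rm(Rat-$A_{n-1}$-bry)}&& -2S(v)-2AC_2US(x)-2AC_3\bigl(S(x)^2+US(x^2)\bigr),\\[.5ex]
 &\text{\rm(Toda)}&& -2v_1\theta_1-2v_n\theta_n+\kappa C_0\rho\,\theta_1s_2+\kappa'C_2\rho'\,\theta_ns_{n-1}.
\end{alignat*}
In the last line $\rho=w^+_{12}|_{x_1=0}$ and $\rho'=w^+_{n-1,n}|_{x_n=0}$, and $(\kappa,\kappa')$ equals $(4,4)$, $(2,4)$, $(2,2)$ for {\rm(Toda-$D_n^{(1)}$-bry), (Toda-$B_n^{(1)}$-bry), (Toda-$C_n^{(1)}$)}, respectively.
\end{theorem}

\begin{remark}\label{rem:B}
i) In the notation of \cite[\S5.1]{O07}, the coefficients of $(-1)^{\#I-1}\theta_I$ in $U$, $2S(v^\ell)$ and $-G(v^\ell)$ are $S^o_I$, $S_I(v^\ell)$ and $T^o_I(v^\ell)$, where $v^\ell=\wp(x+\omega_\ell)$. So in the elliptic case $e^{CU+T}$, which is \eqref{eq:intro}, equals $\sum_Iq_I(C)\theta_I$. Thus $\langle e^{CU+T}\rangle$ is Oshima's $P_n(C)$, and the operators \eqref{eq:Pk} are his.

The formulas printed in \cite[\S5.2]{O07} for the other series have the same shape as ours, but differ in some powers of $A$ and some coefficients. We take these to be misprints. For $n=2$ our formulas agree with the list in \cite[\S4.1]{O07}, whereas the printed one for (Rat-$B_n$), for instance, does not.

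ii) The coefficients of $\theta_I$ in $U$ and $T$ are homogeneous in $(A,C_0,\dots,C_3)$ of degrees $\#I-1$ and $\#I$. So $P_k$ has weight $2k$ if each $\partial_j$ has weight $1$ and each coupling constant has weight $2$. Likewise $\Delta_J$ has weight $\#J$. By a change of variables, Theorems~\ref{thm:A} and~\ref{thm:B} therefore remain true when $x$ is replaced by $\lambda x$ $(\lambda\ne0)$ in all the functions involved. This restores the parameter $\lambda$ of \cite{O07}.
\end{remark}

In all cases
\[
 U=\sum_i\theta_i-2\sum_{i<j}w^+_{ij}\theta_i\theta_j+\cdots,\qquad e^T=1-2\sum_kv_k\theta_k+\cdots,
\]
where the dots are terms of higher degree in $\theta$. This gives \eqref{eq:symbol}, hence the algebraic independence, and also $P_1=\sum\partial_j^2-2\sum w^+_{ij}-2\sum v_k=-2P$. It remains to prove the commutativity.

\subsection{The elliptic potential}

Since the $P_k$ are polynomials in $A$, we may assume $A\ne0$. Put $\phi_\ell(x)=\wp(x+\omega_\ell)$ and
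\[
 F=U^{n-k}e^T=U^{n-k}\prod_{\ell=0}^3\bigl(1-2AS(\phi_\ell)\bigr)^{C_\ell/A}.
\]
The mirrors are the hyperplanes $x_i\pm x_j\in\Gamma$ and $2x_i\in\Gamma$. A point of a mirror is called \emph{generic} if it lies on no other mirror.

\begin{lemma}\label{lem:poles}
{\rm i)} At a generic point of $t=x_1-x_2=0$, and for $I\subset\{3,\dots,n\}$, the functions $F_I$, $F_{I1}$, $F_{I2}$ and $t^2F_{I12}$ are holomorphic, and
\[
 t^2F_{I12}=-A(F_{I1}+F_{I2})\qquad\text{on }t=0.
\]

{\rm ii)} At a generic point of $t=x_1-\omega_\ell=0$, and for $I\subset\{2,\dots,n\}$, the functions $F_I$ and $t^2F_{I1}$ are holomorphic, and
\[
 t^2F_{I1}=-2C_\ell F_I\qquad\text{on }t=0.
\]
\end{lemma}

\begin{proof}
i) Write an element as $\alpha+\beta_1\theta_1+\beta_2\theta_2+\gamma\theta_1\theta_2$, with $\alpha,\beta_i,\gamma$ free of $\theta_1,\theta_2$. The property to be proved is that $\alpha,\beta_i,t^2\gamma$ are holomorphic and $t^2\gamma=-A(\beta_1+\beta_2)$ on $t=0$. In a product of two elements, the coefficients of $\theta_i$ and $\theta_1\theta_2$ are
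\[
 \alpha\beta_i'+\beta_i\alpha'\qquad\text{and}\qquad
 \alpha\gamma'+\gamma\alpha'+\beta_1\beta_2'+\beta_2\beta_1'.
\]
So the elements with this property form a subalgebra containing $1$. As $F$ is a polynomial in $U$ and the $S(\phi_\ell)$, it suffices to treat $S(\phi)$ for $\phi=1$ and $\phi=\phi_\ell$.

The only singular terms of $S(\phi)$ come from paths in which $1$ and $2$ are neighbours. Multiply such a term by $t^2$ and put $t=0$. This contracts the edge $\{1,2\}$ to the vertex $1$ and produces a factor $-A$. Every path containing $1$ but not $2$ arises in this way exactly twice. Hence $t^2\gamma=-2A\beta_1=-A(\beta_1+\beta_2)$ on $t=0$.

ii) Among the functions $w^+_{ij}$ and $\phi_m(x_i)$, only $\phi_\ell(x_1)=\wp(t)$ is singular at the point. So all factors of $F$ are holomorphic except the power of
\[
 X=1-2AS(\phi_\ell)=\alpha+\beta\theta_1 ,
\]
where $\alpha,\beta$ are free of $\theta_1$, and $\alpha$, $\alpha^{-1}$, $t^2\beta$ are holomorphic. On $t=0$ we have $w^+_{1j}=2A\phi_\ell(x_j)$, so \eqref{eq:rec} gives there
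\[
 t^2S(\phi_\ell)=s_1=\theta_1\Bigl(1-2A\sum_{j\ne1}\phi_\ell(x_j)s_j\Bigr)=\theta_1\alpha .
\]
Thus $t^2\beta=-2A\alpha$ on $t=0$. The claim follows from
$X^{C_\ell/A}=\alpha^{C_\ell/A}\bigl(1+(C_\ell/A)\alpha^{-1}\beta\theta_1\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} for {\rm(Ellip-$B_n$)}]
The function $F_I$ is symmetric, and even and periodic in each variable. The operator $\Delta_J$ is symmetric and periodic, and changes sign under $x_j\mapsto-x_j$ for $j\in J$. So $\langle F\rangle$ is invariant under permutations, sign changes and $\Gamma^n$. It is fixed by $*$, because $F_I$ and $\Delta_{N\setminus I}$ are fixed and commute. By Proposition~\ref{prop:comm} it suffices to show that $\langle F\rangle\in\A_c$, with $c$ independent of $k$, at the generic points of $x_1=x_2$ and of $x_1=\omega_\ell$. Note that for $1\notin J$,
\[
 \Delta_{J1}^2=\Delta_J^2\partial_1^2+(\text{terms of order at most one in }\partial_1).
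\]

\emph{The mirror $x_1=x_2$.} Use the coordinates \eqref{eq:coord}. The operator $\langle F\rangle$ is the sum over $I\amalg J=\{3,\dots,n\}$ of
\[
 F_I\Delta_{J12}^2\qquad\text{and}\qquad
 F_{I2}\Delta_{J1}^2+F_{I1}\Delta_{J2}^2+F_{I12}\Delta_J^2 .
\]
The first operator lies in $\A_A$ by Lemma~\ref{lem:Delta}. The second is invariant under $t\mapsto-t$ and has the form $a\partial_t^2+b\partial_t+t^{-2}d$ with
\[
 a=(F_{I1}+F_{I2})\Delta_J^2,\qquad d|_{t=0}=(t^2F_{I12})|_{t=0}\,\Delta_J^2 .
\]
It lies in $\A_A$ by Lemma~\ref{lem:poles}~i) and Lemma~\ref{lem:local}~ii).

\emph{The mirror $x_1=\omega_\ell$.} Put $t=x_1-\omega_\ell$ and $y=(x_2,\dots,x_n)$. Now $\langle F\rangle$ is the sum over $I\amalg J=\{2,\dots,n\}$ of
\[
 F_I\Delta_{J1}^2+F_{I1}\Delta_J^2 .
\]
This operator is invariant under $t\mapsto-t$, and has $a=F_I\Delta_J^2$ and $d|_{t=0}=(t^2F_{I1})|_{t=0}\,\Delta_J^2$. It lies in $\A_{2C_\ell}$ by Lemma~\ref{lem:poles}~ii) and Lemma~\ref{lem:local}~ii).
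\end{proof}

\subsection{Limits of the integrals}

We finish the proof of Theorem~\ref{thm:B} along the following arrows.
\begin{gather*}
\text{\bf Limits of potentials of type $B_n$}\\
\begin{matrix}
 \text{Trig-$B_n$}&&\text{Toda-$D_n^{(1)}$-bry}&\to&\text{Toda-$B_n^{(1)}$-bry}&\to&\text{Toda-$C_n^{(1)}$}\\
 \uparrow&\nearrow\\
 \text{Ellip-$B_n$}&\to&\text{Trig-$A_{n-1}$-bry}&\to&\text{Rat-$A_{n-1}$-bry}\\
 \downarrow\\
 \text{Rat-$B_n$}
\end{matrix}
\end{gather*}
The operators \eqref{eq:Pk} depend only on the $u^\pm_{ij}$ and $T$, and they converge when these do. If the $u^\pm_{ij}$ converge, so do the $s_i$. Moreover, we may add to $T$ any polynomial in $U$ without constant term, since this replaces $P_k$ by a linear combination of $1,P_1,\dots,P_k$. We write $\equiv$ for equality modulo such polynomials. So in each case we only have to find the limit of $T$ in this sense.

We twice use the following consequence of \eqref{eq:G}. If $A$ is fixed, the $s_i$ converge, and $\psi_\pm=\pm\epsilon f+\epsilon^2g+o(\epsilon^2)$ as $\epsilon\to0$, then
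\begin{equation}\label{eq:confl}
 \sum_\pm\frac12\Bigl(\frac b{\epsilon^2}\pm\frac a\epsilon\Bigr)G(\psi_\pm)\ \longrightarrow\ -2S(af+bg)-2Ab\,S(f)^2
 \qquad(a,b\in\C).
\end{equation}

\medskip\noindent
(Trig-$B_n$). Let $\omega\to\infty$. Then $\phi_0\to\sinh^{-2}x$ and $\phi_1\to-\cosh^{-2}x$, and we give them the coupling constants $C_0$ and $-C_1$. By \eqref{eq:exp}, the pair $(\phi_2,\phi_3)$ has the form $(\psi_+,\psi_-)$ with $\epsilon=8p$, $f=\cosh2x$ and $g=\frac14\cosh4x$. Take $a=C_2/2$ and $b=C_3/2$ in \eqref{eq:confl}. Then $af+bg$ equals $C_2\sinh^2x+\frac14C_3\sinh^22x$ up to a constant, and $S(\cosh2x)^2=4S(\sinh^2x)S(\cosh^2x)+U^2$. This gives the stated $T$.

\medskip\noindent
(Trig-$A_{n-1}$-bry). Replace every $x_k$ by $x_k+\omega/2$ and let $\omega\to\infty$. Then $u^+_{ij}\to0$. By \eqref{eq:exp}, both $(\phi_0,\phi_1)$ and $(\phi_2,\phi_3)$ have the form $(\psi_+,\psi_-)$ with $\epsilon=4p^{1/2}$, where $(f,g)$ is $(e^{-2x},\frac12e^{-4x})$ and $(e^{2x},\frac12e^{4x})$, respectively. Apply \eqref{eq:confl} with $(a,b)=(C_0,2C_1)$ and $(C_2,2C_3)$.

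\medskip\noindent
(Rat-$A_{n-1}$-bry). Use the preceding series with parameter $\lambda$ and coupling constant $\lambda^2A$, and take
\[
 v=C_0hh'+C_1h^2+C_2h^3h'+C_3h^4,\qquad h=\lambda^{-1}\sinh\lambda x .
\]
This is a combination of $1$, $e^{\pm2\lambda x}$ and $e^{\pm4\lambda x}$, and it tends to the required polynomial as $\lambda\to0$. The coefficient of $e^{\pm4\lambda x}$ in it is $(C_3\pm\lambda C_2)/(16\lambda^4)$, so
\[
 T\equiv-2S(v)-A\sum_\pm\frac{C_3\pm\lambda C_2}{4\lambda^2}\,S(e^{\pm2\lambda x})^2 .
\]
Insert $S(e^{\pm2\lambda x})^2=U^2\pm4\lambda US(x)+4\lambda^2\bigl(S(x)^2+US(x^2)\bigr)+O(\lambda^3)$, discard $U^2$, and let $\lambda\to0$.

\medskip\noindent
(Rat-$B_n$). Take the usual Weierstrass function with $g_2=0$ and $g_3=4\epsilon^3$, and let $\epsilon\to0$. Then $\wp(x)=x^{-2}+O(\epsilon^3)$, and the numbers $e_\ell=\wp(\omega_\ell)$ $(\ell=1,2,3)$ are the cube roots of $\epsilon^3$. The formula for translation by a half-period \cite[Ch.~XX]{WW} reads
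\[
 \phi_\ell=e_\ell+\frac{3e_\ell^2}{\wp(x)-e_\ell}=e_\ell+3e_\ell^2x^2+3e_\ell^3x^4+3e_\ell^4x^6+O(\epsilon^5).
\]
By \eqref{eq:G}, $G(\phi_\ell)=\sum_{r=1}^4e_\ell^rG_r+O(\epsilon^5)$, where the $G_r$ do not depend on $\ell$ and
\begin{gather*}
 G_1=-2U,\qquad G_2\equiv-6S(x^2),\qquad G_3\equiv-6S(x^4)-12AUS(x^2),\\
 G_4\equiv-6S(x^6)-18AS(x^2)^2-12AUS(x^4)-24A^2U^2S(x^2).
\end{gather*}
Give $\phi_0$ the coupling constant $C_0$, and give $\phi_\ell$ the coupling constant $\frac19(C_1e_\ell^{-2}+C_2e_\ell^{-3}+C_3e_\ell^{-4})$ for $\ell=1,2,3$. The sum $\sum_\ell e_\ell^m$ is $3\epsilon^m$ if $3\mid m$ and $0$ otherwise. Hence
\[
 T\equiv C_0G(\wp)+\tfrac13(C_1G_2+C_2G_3+C_3G_4)+O(\epsilon),
\]
which gives the stated formula.

\medskip\noindent
(Toda-$D_n^{(1)}$-bry). Put $\epsilon=p^{1/(n-1)}$. Replace $x_k$ by $x_k-\frac{k-1}{n-1}\omega$ and $A$ by $\tilde A=A/(4\epsilon)$, and let $\omega\to\infty$. By \eqref{eq:exp},
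\begin{equation}\label{eq:toda}
 \tilde A\,\wp_0\Bigl(z+\frac{m\omega}{n-1}\Bigr)\ \longrightarrow\ A\bigl(\delta_{m,1}e^{-2z}+\delta_{m,2n-3}e^{2z}\bigr)\qquad(0<m<2n-2).
\end{equation}
Taking $(z,m)=(x_i-x_j,\,j-i)$ and $(-x_i-x_j,\,i+j-2)$, we get the required $u^\pm_{ij}$. In the limit $w^+_{12}=\rho\cosh2x_1$ and $w^+_{1j}=0$ for $j>2$, so \eqref{eq:rec} becomes $s_1=\theta_1(1-\rho\cosh2x_1\cdot s_2)$.

Let $\ell\in\{0,1\}$, and let $f_k$ be the value of $\phi_\ell$ at the translated $x_k$. Then $f_k=O(\epsilon^{k-1})$, and $f_1$ tends to $f=\sinh^{-2}x_1$ for $\ell=0$ and to $f=-\cosh^{-2}x_1$ for $\ell=1$. By \eqref{eq:toda}, $2\tilde Af_2\to(-1)^\ell\rho$. Since $s_k^2=0$,
\[
 G(\phi_\ell)=-\sum_{\varnothing\ne K\subset N}2^{\#K}(\#K-1)!\,\tilde A^{\#K-1}\prod_{k\in K}f_ks_k .
\]
The term of $K$ is $O(\epsilon^{\nu})$ with $\nu=1+\sum_{k\in K}(k-2)$, so only $K=\{1\}$ and $K=\{1,2\}$ survive. Using $f\cdot\bigl(\cosh2x_1-(-1)^\ell\bigr)=2(-1)^\ell$, we obtain
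\[
 G(\phi_\ell)\ \longrightarrow\ -2fs_1\bigl(1+(-1)^\ell\rho s_2\bigr)=-2f\theta_1+4(-1)^\ell\rho\,\theta_1s_2 .
\]
Give $\phi_0$ and $\phi_1$ the coupling constants $C_0+C_1/4$ and $C_1/4$. As $\sinh^{-2}x-\cosh^{-2}x=4\sinh^{-2}2x$, they contribute $-2v_1\theta_1+4C_0\rho\,\theta_1s_2$. The same calculation for $\phi_2$ and $\phi_3$, with $-x_{n+1-k}$ in place of $x_k$, gives $-2v_n\theta_n+4C_2\rho'\theta_ns_{n-1}$.

\medskip\noindent
(Toda-$B_n^{(1)}$-bry). In the preceding series replace $x_k$ by $x_k-(n-k)M$ and $(A,C_0,C_1)$ by
\[
 \bigl(e^{-2M}A,\ \tfrac14e^{2(n-1)M}C_0,\ \tfrac14e^{4(n-1)M}C_1\bigr),
\]
and let $M\to\infty$. The functions $u^\pm_{ij}$, $v_1$, $v_n$ and $\rho'$ tend to the required ones. Denote by $\tilde\rho$ the old $\rho$ after the substitution. From $w^+_{12}=\tilde\rho\cosh2(x_1-(n-1)M)$ we get $\frac12e^{2(n-1)M}\tilde\rho\to\rho$. So the old coefficient $4C_0\rho$ tends to $2C_0\rho$.

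\medskip\noindent
(Toda-$C_n^{(1)}$). In the preceding series replace every $x_k$ by $x_k+M$ and $(C_0,\dots,C_3)$ by
\[
 \bigl(e^{-2M}C_0,\ e^{-4M}C_1,\ \tfrac14e^{2M}C_2,\ \tfrac14e^{4M}C_3\bigr),
\]
and let $M\to\infty$. Again $u^\pm_{ij}$, $v_1$ and $v_n$ tend to the required functions. Now $w^+_{12}=\tilde\rho\,e^{-2(x_1+M)}$ and $w^+_{n-1,n}=\tilde\rho'\cosh2(x_n+M)$, whence $e^{-2M}\tilde\rho\to\rho$ and $\frac12e^{2M}\tilde\rho'\to\rho'$. So $(\kappa,\kappa')$ becomes $(2,2)$.

\medskip
This completes the proof of Theorem~\ref{thm:B}.\qed

\section{Type $B_2$: special case}\label{sec:B2}

For $n=2$ there are further potentials. They follow from Theorem~\ref{thm:B} by the linearity argument of \cite{Oc} and \cite[\S4]{O07}, which we include for completeness. Write $w^\pm=w^\pm_{12}$. The operator \eqref{eq:Pk} is
\begin{equation}\label{eq:P2}
 P_2=(\partial_1\partial_2+w^-)^2-2v_2\partial_1^2-2v_1\partial_2^2+4v_1v_2+T_{12}.
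\end{equation}
Let $u^\pm_{12}$, $v_1$, $v_2$ and $T_{12}$ be arbitrary. If $v_1=v_2=T_{12}=0$, then $[P,P_2]=0$ because the variables $x_1\pm x_2$ separate. If $u^\pm_{12}=T_{12}=0$, the same holds because $x_1$ and $x_2$ separate. What remains in general is
\[
 [P,P_2]=-2[w^+,v_2\partial_1^2+v_1\partial_2^2]+[v_1+v_2,\ \partial_1\partial_2\circ w^-+w^-\partial_1\partial_2]-\tfrac12[\partial_1^2+\partial_2^2,T_{12}].
\]
This is a formally skew-adjoint operator of order at most one. So it vanishes if and only if its first order part does, that is,
\begin{equation}\label{eq:B2}
 \partial_1T_{12}=4v_2\,\partial_1w^+-2w^-v_2',\qquad
 \partial_2T_{12}=4v_1\,\partial_2w^+-2w^-v_1'.
\end{equation}

\begin{theorem}[Type $B_2$, special case, {\cite[\S4.2]{O07}}]
For the following potentials, $P$ commutes with an operator \eqref{eq:P2}.

{\rm i)} $u^\pm_{12}=A_0\wp_\Gamma+A_1\wp_{\Gamma'}$ and $v_1=v_2=C_0\wp_{\Gamma'}+C_1\wp_{\Gamma/2}$ as functions of one variable, where $\Gamma'=\omega_1\mathbb Z+2\omega_2\mathbb Z$ and the subscript indicates the lattice.

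{\rm ii)} $u^\pm_{12}$ is the sum of the pair potentials of one trigonometric or Toda series with parameters $(A_0,\lambda)$ and $(A_1,2\lambda)$, and $(v_1,v_2)$ belongs to that series for both $\lambda$ and $2\lambda$.

{\rm iii)} $u^\pm_{12}(t)=A_0t^{-2}+A_1t^2$ and $v_k=C_0x_k^{-2}+C_1x_k^2$.

{\rm iv)} $u^\pm_{12}(t)=A_0t^2+A_1t^4$, $v_1=C_0x_1^{-2}$ and $v_2=C_1x_2^{-2}$.
\end{theorem}

\begin{proof}
Equation \eqref{eq:B2} is linear in $(u^\pm_{12},T_{12})$, so we may treat $A_0$ and $A_1$ separately and add the solutions. Theorem~\ref{thm:B} supplies them in ii), and for $A_0$ in iii). It also supplies them in i). Indeed, up to a constant $c$, the function $v_k$ is a combination of half-period translates both of $\wp_\Gamma$ and of $\wp_{\Gamma'}$, and the constant only adds $4cw^+$ to $T_{12}$. Finally, substitution in \eqref{eq:B2} shows that $16A_1C_1x_1^2x_2^2$ is a solution for $A_1$ in iii), and that $32A_1(C_0x_2^2+C_1x_1^2)$ is a solution in iv).
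\end{proof}

The dual systems of \cite[\S4.3]{O07} are obtained by passing to the coordinates $(x_1\pm x_2)/\sqrt2$ and replacing $P_2$ by $P^2-P_2$.

\section{Type $D_n$}\label{sec:D}

Putting $C_0=\dots=C_3=0$ in (Ellip-$B_n$), (Trig-$B_n$), (Rat-$B_n$), (Toda-$D_n^{(1)}$-bry) and (Toda-$B_n^{(1)}$-bry) gives the five potentials of type $D_n$.

\begin{theorem}[Type $D_n$, \cite{O98,O07}]
For these potentials, $P_1,\dots,P_{n-1}$ and $\Delta_N$ commute.
\end{theorem}

\begin{proof}
Here $T=0$, so $P_n=\Delta_N^2$. Put $D=[P_k,\Delta_N]$. By Theorem~\ref{thm:B}, $D\Delta_N+\Delta_ND=[P_k,P_n]=0$. If $D$ were nonzero, the left side would have the nonzero principal symbol $2\xi_1\cdots\xi_n\,\sigma(D)$.
\end{proof}

\section{Classical limits}\label{sec:cl}

For any of the above operators $Q$, let $\bar Q(x,\xi)$ be the function obtained by replacing $\partial_j$ by $\xi_j$ in its defining formula.

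\begin{theorem}[{\cite[\S7]{O07}}]
For each system in this note, the functions $\bar P_k$ Poisson commute with each other and with $\bar P$. In type $D_n$ they also Poisson commute with $\bar\Delta_N$.
\end{theorem}

\begin{proof}
All the operators are homogeneous for the weights of Remark~\ref{rem:B}~ii). So dividing the coupling constants by $\hbar^2$ amounts, up to an overall power of $\hbar$, to replacing each $\partial_j$ by $\hbar\partial_j$. The resulting operators commute for all $\hbar\ne0$. Write their commutator in terms of $x$ and $\hbar\partial$. Its coefficient of $\hbar^1$ is the Poisson bracket, which therefore vanishes.
\end{proof}

\end{document}
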